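\documentclass[12pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{definition}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cJ}{\mathcal{J}}

\title[The Last Word]{The Last Word: Agreeing on Three Outcomes Can Require a Long Conversation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bayesian agents with a common prior reach agreement if they talk for long enough. How long is necessary? Polynomially many bits in $1/\eps$ suffice to bring their beliefs within $\eps$ with high probability, but the lower bound for general protocols has remained logarithmic since Aaronson (2005). We show that polynomially many bits are necessary whenever the agents must agree on the probabilities of three or more outcomes. With three outcomes, there are priors under which every protocol needs order $\eps^{-1/2}/\log(1/\eps)$ bits, even if the agents randomize and need only agree one percent of the time. With $2k+1$ outcomes the exponent rises to $k/(k+1)$. The case of a single event remains open.
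\end{abstract}

\maketitle

\section{Introduction}

A basic implication of Bayesian rationality is that honest disagreement is temporary. Two physicians who share a prior but have seen different evidence may at first assign different probabilities to a patient's possible diagnoses. If they keep exchanging opinions, those probabilities eventually coincide \citep{Aumann,GP}. Nor do they need to share all of their evidence. \citet{Aaronson} shows that order $1/\eps^2$ bits bring two expectations within $\eps$ with high probability, however much each agent knows.

It has been unclear whether even this much conversation is needed. Aaronson constructs priors for which the exchange of opinions is nearly as slow as his bound allows, but he also finds a faster protocol for them. His lower bound for arbitrary protocols is only of order $\log(1/\eps)$, which is the cost of stating an opinion once. To our knowledge, no better dependence on $\eps$ has been established for any fixed number of outcomes and fixed probability of success. This leaves open whether a well-designed conversation could always produce agreement exponentially faster.

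We show that it cannot, as soon as there are three outcomes. In that case the agents may need order $\eps^{-1/2}/\log(1/\eps)$ bits. The bound allows any number of rounds, private and public randomization, and any fixed positive probability of success. Together with Aaronson's upper bound, it shows that the cost of agreement grows polynomially in $1/\eps$ for every fixed number of outcomes greater than two. Aaronson posed his question for a single expectation, and we do not settle that case. Our result applies once the agents care about two expectations, such as the probabilities of two events or the first two moments of one variable.

To see the difficulty, call the agents Alice and Bob. Suppose that each new fact about Bob's evidence gives Alice's belief a small shock that Bob cannot predict, and that the shock has 100 equally likely values. Alice can report the shock, but her report is a new fact about her own evidence, and so it gives Bob's belief a shock in turn. Each agent needs to have the last word. Alice could instead speak in advance: ``If your evidence lies in the set $B$, my belief will be such and such.'' But this ends the conversation only if Bob's evidence lies in $B$, and $B$ must be small enough to pin down his shock. Roughly 100 such statements are needed before one of them applies. We show that no protocol can avoid a cost of this kind, and that a common prior can keep producing such shocks for as long as the agents talk.

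Section \ref{sec:model} sets out the model and the known upper bound. Section \ref{sec:benchmark} studies a benchmark in which signals are independent, the agents do not randomize, and the shocks are simply assumed to exist. There we show that one agent must at some point anticipate many different things that the other might say, and that a short conversation cannot contain so many correct anticipations.

Section \ref{sec:general} states the main result and constructs the prior. Each agent holds private \emph{records} about particular signals that the other might have. These records come at many levels of rarity, so that some of them matter however far the conversation has narrowed down the other's signal. Alice's records bear on one outcome and Bob's on a second, and the third outcome serves as a reference against which both are measured. Proofs are in the appendices.

\section{Related Literature}

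\textbf{Agreement.} \citet{Aumann} shows that commonly known posteriors are equal, and \citet{GP} show that exchanging posteriors leads to agreement in finitely many rounds. The closest work to ours is \citet{Aaronson}, whose model we use with a vector of probabilities in place of one expectation. He proves that $O(1/(\delta\eps^2))$ bits suffice for agreement within $\eps$ with probability $1-\delta$, and that $\Omega(\log((1-\delta)/\eps))$ bits can be necessary. \citet{CGGR} extend the upper bound to multidimensional predictions and to agents who are only calibrated. \citet{Nayebi} studies many agents and many tasks. His lower bounds grow with both numbers but remain logarithmic in $1/\eps$. \citet{BEHR} show that a particular protocol, in which agents announce their preferred actions, can use far more communication than the underlying decision problem requires. Our lower bound applies to every protocol.

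\textbf{Agreement and Accuracy.} \citet{FNW} and \citet{KS} give conditions under which agents who agree also hold approximately the belief that pooling their information would produce. We do not ask the agents to be accurate. They may agree on any belief at all, which is why lower bounds for computing a given function do not apply directly.

\textbf{Methodology.} Our benchmark resembles the search for a common element of two independent random sets, whose decision version is studied by \citet{BFS}. The prior uses the fact that comparing two very large integers is hard \citep{Viola,BW}. We obtain the form we need from Hilbert's inequality; see \citet{SY} for a related treatment. Superimposing random graphs at many densities is familiar from \citet{PRS}. Our analysis selects among candidate transcripts by rejection sampling, as in \citet{HJMR}, and bounds the effect of selection by the length of the transcript, as in \citet{RZ}.

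\section{Model}\label{sec:model}

\subsection{Environment}
There is an unknown outcome $Z$ with $m$ possible values. Alice observes a signal $X\in\cX$ and Bob observes a signal $Y\in\cY$, where $\cX$ and $\cY$ are finite. The joint distribution $\mu$ of $(X,Y,Z)$ is their common prior. Both agents update by Bayes' rule and face no computational constraints.

\subsection{Conversations}
A \emph{$T$-bit protocol} is a binary tree of depth at most $T$. Each internal node belongs to one agent, who selects a child with probabilities that depend on that agent's signal. The protocol may be tailored to $\mu$. Both agents observe the leaf $\Pi$ at which it ends, which we call the \emph{transcript}.\footnote{Public randomization amounts to drawing a protocol at random and announcing it. Any upper bound on the probability of agreement that holds for all protocols therefore holds with public randomization too.}

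We write $u\preceq v$ if node $u$ lies on the path from the root to $v$, and $u\prec v$ if also $u\neq v$. Given signals $(x,y)$, the conversation reaches $u$ with probability $\alpha_u(x)\beta_u(y)$, where $\alpha_u$ is the product of Alice's choice probabilities on the way to $u$ and $\beta_u$ is the product of Bob's. At leaf $t$, the agents' posteriors over outcomes are
\[
a_z(x,t)\propto\sum_y\mu(x,y,z)\beta_t(y),\qquad
b_z(y,t)\propto\sum_x\mu(x,y,z)\alpha_t(x).
\]
An agent's own coin tosses carry no further information about $Z$.

\subsection{The Cost of Agreement}
\begin{definition}
The agents \emph{agree within $\eps$} if $|a_z(X,\Pi)-b_z(Y,\Pi)|\le\eps$ for every outcome $z$. The \emph{cost of agreement} $C_m(\eps,\delta)$ is the least $T$ such that every prior with $m$ outcomes has a $T$-bit protocol under which the agents agree within $\eps$ with probability at least $1-\delta$.
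\end{definition}

The following bound is Aaronson's argument applied to vectors. We include its short proof in Appendix \ref{app:other}.

\begin{proposition}\label{prop:upper}
For $m\ge2$ and $\eps,\delta\in(0,1)$, we have $C_m(\eps,\delta)=O\!\left(\frac{m\log(m/\eps)}{\delta\eps^2}\right)$.
\end{proposition}

\section{Benchmark Case: Independent Shocks}\label{sec:benchmark}

We begin with a stylized problem that isolates the main idea. The proof of the main theorem does not rely on it.

Suppose that $X$ and $Y$ are independent and that the protocol is deterministic, so each leaf $t$ is reached on a rectangle $A_t\times B_t$. Each leaf comes with a set $U_t\subseteq\cX$ of signals at which Alice \emph{accepts} it, and a set $V_t\subseteq\cY$ of signals at which Bob does. Think of acceptance as the event that the agent's shock takes the value needed for agreement.

\begin{definition}
Acceptance is \emph{$p$-rare} if
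\[
\P(X\in U_{t_1}\cap\dots\cap U_{t_N})\le p^N
\]
whenever $B_{t_1},\dots,B_{t_N}$ are nonempty and pairwise disjoint, and the same holds with the agents' roles reversed.
\end{definition}

That is, mutually exclusive pieces of news about one agent produce unrelated shocks for the other.

\begin{proposition}\label{prop:benchmark}
Let $T\ge1$ and $p\in(0,1]$. If acceptance is $p$-rare in a deterministic $T$-bit protocol, then both agents accept the transcript with probability at most $8\sqrt{pT}$.
\end{proposition}

For intuition, stop the conversation at the first node where one agent, say Alice, has only $\log_2K$ bits of information left to reveal. Bob has more than this left, so there are at least about $K$ different ways in which he might continue. Alice must be ready to accept a constant fraction of them. Her remaining bits let her choose among about $K$ leaves for each, so a random signal would be ready for a given continuation with probability at most $Kp$. If $Kp$ is small, her signal must be one of an exponentially small fraction of signals. A conversation much shorter than $K$ bits cannot arrange this.

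\section{General Case}\label{sec:general}

We now return to Bayesian agents. Section \ref{sec:results} states the results, Section \ref{sec:prior} constructs the prior, and Section \ref{sec:approach} explains the proof.

\subsection{Main Results}\label{sec:results}

\begin{theorem}\label{thm:main}
Fix an integer $k\ge1$ and $\theta\in(0,1)$. There is a constant $c>0$ with the following property. For every integer $T\ge2$ there is a finite prior with $2k+1$ outcomes under which, for every $T$-bit protocol, the agents agree within
\[
\eps=c\,(T\log T)^{-1-1/k}
\]
with probability less than $\theta$.
\end{theorem}

\begin{corollary}\label{cor:cost}
Fix $m\ge3$ and $\delta\in(0,1)$, and let $k=\lfloor(m-1)/2\rfloor$. As $\eps\to0$,
\[
C_m(\eps,\delta)=\Omega\!\left(\frac{\eps^{-k/(k+1)}}{\log(1/\eps)}\right).
\]
In particular, $C_m(\eps,\delta)=\eps^{-\Theta(1)}$.
\end{corollary}

The exponent in the lower bound is $1/2$ for three outcomes and approaches $1$ as $m$ grows. The result also applies to agents who discuss one numerical quantity but care about its risk as well as its expectation.

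\begin{corollary}\label{cor:variance}
Fix $\delta\in(0,1)$. Agreeing within $\eps$ on both the mean and the variance of a $[0,1]$-valued variable, with probability $1-\delta$, can require $\Omega(\eps^{-1/2}/\log(1/\eps))$ bits.
\end{corollary}

\subsection{The Prior}\label{sec:prior}
The construction uses positive integers $M,n,Q$ and a small number $\kappa>0$, which are chosen in Appendix \ref{app:prelim}. We write $[Q]=\{1,\dots,Q\}$.

\textbf{Ranks.} Each signal has a rank in $[M]$. Define a symmetric distribution on pairs of distinct ranks by
\[
q(i,j)=\frac{1}{H|i-j|},\qquad H=\sum_{i\ne j}\frac1{|i-j|},
\]
and set $q(i,i)=0$. Let $q(i)$ and $q(j\mid i)$ be its marginal and conditional distributions.

\textbf{Signals.} Both agents have the signal space $\cX=\cX_1\sqcup\dots\sqcup\cX_M$, where $\cX_i$ contains the signals of rank $i$ and carries a distribution $\lambda_i$. Let $\cX_{<i}=\bigcup_{j<i}\cX_j$, and put
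\[
\nu_i(y)=q(j\mid i)\lambda_j(y)\qquad\text{for }y\in\cX_j.
\]
We define $(\cX_i,\lambda_i)$ by induction on $i$. A signal $x$ of rank $i$ consists of its rank and an array of entries $x(y,\ell)$, one for each $y\in\cX_{<i}$ and each $\ell\in\{0,\dots,n-1\}$. Under $\lambda_i$ the entries are independent. With probability $\min\{1,2^\ell\nu_i(y)\}$ the entry $x(y,\ell)$ is drawn uniformly from $[Q]^k$, and otherwise it is the zero vector. A nonzero entry is a \emph{record} about $y$. The set $\cX_i$ is the support of $\lambda_i$, which is finite. There is a single signal of rank one.

For $s\in[k]$, the weight that $x\in\cX_i$ attaches to $y$ is
\[
w^s_x(y)=\frac1{nQ}\sum_{\ell=0}^{n-1}2^{-\ell}x_s(y,\ell)\qquad\text{if }y\in\cX_{<i},
\]
and $w^s_x(y)=0$ otherwise. Here $x_s(y,\ell)$ is the $s$-th coordinate of the entry. Note that
\begin{equation}\label{eq:mean}
\sum_{x\in\cX_i}\lambda_i(x)w^s_x(y)\le\nu_i(y).
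\end{equation}

\textbf{Outcomes.} The outcomes are $0,\pm1,\dots,\pm k$. For $x\in\cX_i$, $y\in\cX_j$ and $s\in[k]$, the prior is given, up to one normalizing constant, by
\begin{align*}
\mu(x,y,0)&\propto q(i,j)\lambda_i(x)\lambda_j(y),\\
\mu(x,y,s)&\propto\kappa\,q(i)\lambda_i(x)\,w^s_x(y),\\
\mu(x,y,-s)&\propto\kappa\,q(j)\lambda_j(y)\,w^s_y(x).
\end{align*}
It is unchanged if we swap the agents and reverse the sign of the outcome.

For a distribution $\nu$ and a function $\phi$, write $\nu(\phi)=\sum_y\nu(y)\phi(y)$. When Alice has rank $i$, her posterior odds of outcome $s$ against outcome $0$ are
\begin{equation}\label{eq:odds}
\frac{a_s(x,t)}{a_0(x,t)}=\kappa\sum_yw^s_x(y)\frac{\beta_t(y)}{\nu_i(\beta_t)}.
\end{equation}
This formula is the source of the shocks. Suppose Bob has narrowed his signal down to a set of probability about $2^{-\ell}$, of which a fair share has lower rank than Alice. Then she typically holds a few records of level $\ell$ about that set, and each moves her odds by order $\kappa/n$. We take $n$ of order $T$, so that Bob cannot exhaust the levels.

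Ranks are needed because a signal must be larger than the signals it describes. If the agents could learn who has the higher rank, they could let that agent speak last. The distribution $q$ prevents them from learning this.

\subsection{Proof Approach}\label{sec:approach}
The proof has four steps.

\textbf{1) Agreement requires matching odds.} When $\kappa$ is small, the outcome is usually $0$, and the signals are then independent given their ranks. Agreement requires Alice's $k$ odds in \eqref{eq:odds} to match Bob's odds for the same outcomes. It also requires the reverse match for the negative outcomes (Lemma \ref{lem:match}).

\textbf{2) Matches are rare.} When agents randomize, different leaves need not describe disjoint sets of Bob's signals. We replace disjointness by the requirement that each leaf in a list has a territory where it outweighs all of the others. Matching at every leaf in the list then amounts to solving a diagonally dominant linear system in Alice's records, which is exponentially unlikely (Lemma \ref{lem:rare}).

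\textbf{3) The agent who finishes first cannot anticipate enough.} We sample many alternative endings of the conversation. If Alice often finishes first and still matches, then her signal matches a long list of these endings. Few of them lose their territory to the others, so Step 2 rules this out (Lemma \ref{lem:anticipate}).

\textbf{4) Someone finishes first.} One agent always finishes before the other, unless both have almost nothing to say. That agent still thinks it reasonably likely that the other has lower rank (Lemma \ref{lem:ranks}), so Step 3 applies.

The third outcome enters in Step 1. Because Bob's records do not appear in \eqref{eq:odds}, he cannot use them to offset the shocks to Alice's odds. If the agents had to agree on only one probability, both sets of records would affect the same number, and Step 2 would not apply.

\section{Conclusion}

We have shown that agreement on three or more outcomes can require polynomially many bits in $1/\eps$, whatever protocol the agents use. Several questions remain. First, our argument does not cover a single event or a single expectation, which is the case Aaronson originally considered. Second, we do not determine the exponent. For three outcomes our bounds place it between $1/2$ and $2$. Third, our prior has enormous signal spaces. It would be interesting to know whether the same obstacle arises when signals have only polynomially many bits in $1/\eps$.

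\appendix

\section{Preliminaries}\label{app:prelim}

\subsection{Parameters}
Fix $k$, $\theta$ and $T\ge2$, and define in order
\begin{gather*}
\eta=\frac{\theta}{33},\qquad\kappa=\frac\eta k,\qquad\gamma=\frac{\eta^2}2,\qquad R=\frac T\eta,\qquad D=\frac{2(T+1)}{\gamma\eta},\\
K=\frac{4R(2+\ln D)}{\gamma^2\eta},\qquad p=\frac\eta K,\qquad\Lambda=\frac8\gamma\ln\frac2p,\\
Q=\left\lceil8(2/p)^{1/k}\right\rceil,\qquad n=\left\lfloor\log_2\frac{\Lambda2^T}{\eta}\right\rfloor+1.
\end{gather*}
Since $H/M\to\infty$ as $M\to\infty$, we can choose $M$ so that
\begin{equation}\label{eq:M}
(T+1)2^T\cdot\frac{\pi M}H\le\eta.
\end{equation}
With constants depending only on $k$ and $\theta$, we have $K=O(T\log T)$, $\Lambda=O(\log T)$, $Q=O((T\log T)^{1/k})$ and $n=O(T)$. It is therefore enough to prove Theorem \ref{thm:main} with
\begin{equation}\label{eq:eps}
\eps=\frac{\kappa}{16nQ\Lambda}.
\end{equation}
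Fix the prior of Section \ref{sec:prior} with these parameters, and fix a $T$-bit protocol.

\subsection{Matching}
Let $\P_0$ be the distribution of the signals and the transcript conditional on $Z=0$, and let $I,J$ be the ranks of $X,Y$. Under $\P_0$ we have $(I,J)\sim q$, and given the ranks, $X\sim\lambda_I$ and $Y\sim\lambda_J$ are independent. Hence, given only $I=i$, the signals are independent with $X\sim\lambda_i$ and $Y\sim\nu_i$. The posteriors $a$ and $b$ are always those computed under $\mu$.

For $x\in\cX_i$, define the normalized likelihoods
\[
f_u(x)=\frac{\alpha_u(x)}{\lambda_i(\alpha_u)},\qquad g_u(y)=\frac{\beta_u(y)}{\nu_i(\beta_u)}.
\]
The function $g_u$ depends on $i$, which will be clear from the context. We consider only nodes that have positive probability given $I=i$. Conditional on $I=i$ and on reaching $u$, the signals are independent with distributions $f_u\lambda_i$ and $g_u\nu_i$.

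\begin{definition}
A signal $x\in\cX_i$ \emph{matches} the pair $(t,y)$ if $b_0(y,t)>0$ and
\[
\left|\sum_{y'}w^s_x(y')g_t(y')-\frac{b_s(y,t)}{\kappa\,b_0(y,t)}\right|\le\frac1{4nQ\Lambda}\qquad\text{for all }s\in[k].
\]
\emph{Alice matches} if $X$ matches $(\Pi,Y)$. The event that \emph{Bob matches} is defined symmetrically, using the negative outcomes.
\end{definition}

\begin{lemma}\label{lem:match}
The agents agree within $\eps$ with probability at most $10\eta+\P_0(\text{both match})$.
\end{lemma}

\begin{proof}
Before normalization, outcome $0$ has mass one, and by \eqref{eq:mean} each other outcome has mass at most $\kappa$. So $\P(Z\ne0)\le2\eta$. Since $\E[1-a_0]=\P(Z\neq0)$, Markov's inequality gives $\P(a_0<1/2)\le4\eta$, and likewise for $b_0$. Outside an event of probability $10\eta$, we thus have $Z=0$ and $a_0,b_0\ge1/2$. In that case agreement implies
\[
\left|\frac{a_s}{a_0}-\frac{b_s}{b_0}\right|\le\frac{|a_s-b_s|}{a_0}+\frac{b_s}{b_0}\cdot\frac{|a_0-b_0|}{a_0}\le4\eps.
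\]
By \eqref{eq:odds} and \eqref{eq:eps}, Alice matches. The same argument applies to Bob.
\end{proof}

\subsection{Ranks Cannot Be Compared}

\begin{lemma}\label{lem:ranks}
For any $\phi,\psi:[M]\to[-1,1]$,
\[
\Big|\sum_{i,j}q(i,j)\operatorname{sgn}(i-j)\phi(i)\psi(j)\Big|\le\frac{\pi M}H.
\]
\end{lemma}

\begin{proof}
Hilbert's inequality \citep[Theorem 294]{HLP} states that $|\sum_{i\ne j}\phi(i)\psi(j)/(i-j)|\le\pi\|\phi\|_2\|\psi\|_2$ for real sequences. Here both norms are at most $\sqrt M$.
\end{proof}

\subsection{Matches Are Rare}
Fix a rank $i$. Call a leaf $t$ \emph{heavy} if $\lambda_i(\alpha_t)>0$ and $\nu_i(\beta_t)\ge\eta2^{-T}$.

\begin{definition}
Let $(t_1,y_1),\dots,(t_N,y_N)$ be a list of pairs with heavy leaves, where repetitions are allowed. The \emph{territory} of item $e$ is
\[
\Gamma_e=\Big\{y\in\cX_{<i}:\ g_{t_e}(y)>2\sum_{e'\ne e}g_{t_{e'}}(y)\Big\}.
\]
Item $e$ is \emph{crowded} if $\sum_{y\in\Gamma_e}\nu_i(y)g_{t_e}(y)<\gamma/2$. The list is \emph{separated} if no item is crowded.
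\end{definition}

The territories of different items are disjoint. Deleting items only enlarges the remaining territories. So every sublist of a separated list is separated, and deleting all crowded items from any list leaves a separated list.

\begin{lemma}\label{lem:rare}
A signal drawn from $\lambda_i$ matches every item of a given separated list of length $N$ with probability at most $p^N$.
\end{lemma}

\begin{proof}
Let $\Gamma_e'=\{y\in\Gamma_e:g_{t_e}(y)\ge\gamma/4\}$. Then $\sum_{y\in\Gamma'_e}\nu_i(y)g_{t_e}(y)\ge\gamma/4$. For $y\in\Gamma'_e$ put
\[
\ell(y)=\lfloor\log_2(\Lambda g_{t_e}(y))\rfloor.
\]
Because $\Lambda\ge4/\gamma$ and $g_{t_e}\le2^T/\eta$, we have $0\le\ell(y)\le n-1$. Call $e$ \emph{active} if $x(y,\ell(y))\ne0$ for some $y\in\Gamma_e'$. These events are independent across items, and $e$ is inactive with probability at most
\[
\exp\Big(-\sum_{y\in\Gamma'_e}2^{\ell(y)}\nu_i(y)\Big)\le\exp(-\Lambda\gamma/8)=p/2.
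\]

Condition on which entries of $x$ are nonzero, and let $d$ be the number of active items. For each active $e$, choose one $y_e^*\in\Gamma'_e$ whose entry at level $\ell(y_e^*)$ is nonzero. Condition also on the values of all entries other than these $d$. The chosen entries remain independent and uniform on $[Q]^k$.

Fix $s\in[k]$, and let $\xi_e$ be the $s$-th coordinate of the entry chosen for $e$. For each active $e$,
\[
\sum_yw_x^s(y)g_{t_e}(y)=\text{constant}+\frac1{nQ}\sum_{e'\text{ active}}c_{ee'}\xi_{e'},\qquad c_{ee'}=2^{-\ell(y_{e'}^*)}g_{t_e}(y_{e'}^*).
\]
The choice of $\ell$ gives $c_{ee}\ge1/\Lambda$. The definition of a territory gives $\sum_{e\ne e'}c_{ee'}\le c_{e'e'}/2$.

Suppose two vectors in $[Q]^d$ both satisfy the matching conditions for this $s$, and let $\Delta$ be their difference. Then $|\sum_{e'}c_{ee'}\Delta_{e'}|\le1/(2\Lambda)$ for each active $e$. Summing over $e$,
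\[
\frac d{2\Lambda}\ge\sum_{e'}\Big(c_{e'e'}-\sum_{e\ne e'}c_{ee'}\Big)|\Delta_{e'}|\ge\frac1{2\Lambda}\sum_{e'}|\Delta_{e'}|.
\]
At most $2^d\binom{2d}d\le8^d$ integer vectors satisfy $\sum_e|\Delta_e|\le d$. The $k$ coordinates are independent, so the conditional probability of matching every item is at most $(8/Q)^{kd}\le(p/2)^d$. Averaging over which items are active gives at most $(p/2+p/2)^N$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\subsection{Plan of the Proof}
By Lemma \ref{lem:match}, it is enough to show that $\P_0(\text{both match})\le22\eta$, since $32\eta<\theta$. Section \ref{app:anticipate} bounds the probability that Alice matches after a node at which she has little left to reveal and Bob has a lot. Section \ref{app:first} finds such a node.

\subsection{The Cost of Anticipation}\label{app:anticipate}
In this section we fix $i$, work under $\P_0(\,\cdot\mid I=i)$, and write $\lambda,\nu$ for $\lambda_i,\nu_i$. The probability of reaching $u$ is $P(u)=\lambda(\alpha_u)\nu(\beta_u)$. Given $X=x$, it is $P(u\mid x)=\alpha_u(x)\nu(\beta_u)=P(u)f_u(x)$.

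\begin{lemma}\label{lem:anticipate}
Let $\cA$ be a set of heavy leaves, and assign to each $t\in\cA$ a node $v(t)\preceq t$. Suppose that for every $t\in\cA$ the set
\[
G_t=\{y\in\cX_{<i}:g_t(y)>\gamma Kg_{v(t)}(y)\}
\]
has probability at least $\gamma$ under $g_t\nu$. Then
\[
\sigma:=\P\big(\Pi\in\cA,\ f_\Pi(X)\le Kf_{v(\Pi)}(X),\ \text{Alice matches}\big)\le5\eta.
\]
\end{lemma}

\begin{proof}
\emph{A list of candidates.} Run the protocol to obtain $(X,\Pi)$. Given $\Pi$, and independently of $X$, form a list $\cC$ that contains each pair $(t,y)$ with $t\in\cA$ an independent Poisson number of times, with mean
\[
\one\{v(t)\preceq\Pi\}\cdot RK\,\frac{P(t)}{P(v(t))}\,\nu(y)g_t(y).
\]
Its expected length is $\E|\cC|=RK\sum_{t\in\cA}P(t)\le RK$.

Let $N(x,\cC)$ be the length of the longest separated sublist of $\cC$ all of whose items $x$ matches. There are at least $2^{N(x,\cC)}$ separated sublists all of whose items $x$ matches. So for any fixed list, Lemma \ref{lem:rare} gives
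\[
\sum_x\lambda(x)2^{N(x,\cC)}\le(1+p)^{|\cC|}.
\]
There are at most $2^T$ leaves, and $\P(X=x,\Pi=t)\le\lambda(x)$ for each of them. Therefore $\E[2^{N(X,\cC)}(1+p)^{-|\cC|}]\le2^T$. By Jensen's inequality,
\begin{equation}\label{eq:upperN}
\E N(X,\cC)\le T+\log_2(1+p)\,\E|\cC|\le T+2pRK.
\end{equation}

\emph{The candidates that Alice selects.} Delete from $\cC$ each item $(t,y)$ that $X$ does not match or for which $f_t(X)>Kf_{v(t)}(X)$. Keep each remaining item independently with probability $f_t(X)/(Kf_{v(t)}(X))$, and call the resulting list $\cS$. Given $(X,\Pi)$, the multiplicities in $\cS$ are independent and Poisson. For a pair that is not deleted, the mean is
\begin{equation}\label{eq:intensity}
\one\{v(t)\preceq\Pi\}\cdot R\,\frac{P(t\mid X)}{P(v(t)\mid X)}\,\nu(y)g_t(y).
\end{equation}
Since $P(t\mid x)g_t(y)=\alpha_t(x)\beta_t(y)$, taking expectations gives $\E|\cS|=R\sigma$. Let $L$ be the number of crowded items in $\cS$. Deleting them leaves a separated list, so
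\begin{equation}\label{eq:lowerN}
\E N(X,\cC)\ge R\sigma-\E L.
\end{equation}

\emph{Crowding.} Define $W(y)=\sum_{(t',y')\in\cS}g_{t'}(y)$. Suppose an extra item with leaf $t$ is added to $\cS$. Its territory contains every $y\in G_t$ with $W(y)\le\gamma Kg_{v(t)}(y)/2$. So if it is crowded, the set $\{y:W(y)>\gamma Kg_{v(t)}(y)/2\}$ has probability at least $\gamma/2$ under $g_t\nu$.

A Poisson variable $S$ with mean $r$ satisfies $\E[S\phi(S-1)]=r\,\E\phi(S)$. Apply this identity to each multiplicity in $\cS$, conditional on $(X,\Pi)$, and bound the means by \eqref{eq:intensity}. Together with the previous paragraph, this gives
\begin{equation}\label{eq:L}
\E L\le\frac{2R}\gamma\sum_{t\in\cA}\sum_{x,y}\lambda(x)\nu(y)\alpha_t(x)\beta_t(y)\,\chi(x,y,t),
\end{equation}
where
\[
\chi(x,y,t)=\P\big(W(y)>\tfrac12\gamma Kg_{v(t)}(y)\ \big|\ X=x,\ v(t)\preceq\Pi\big).
\]
The weights in \eqref{eq:L} are the probabilities of $(x,y,t)$ in a run of the protocol.

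Fix such a triple with positive weight, and write $v=v(t)$. For $u\preceq t$ define
\[
h_u(x,y)=\sum_{t'\in\cA:\,v(t')=u}\frac{\alpha_{t'}(x)\beta_{t'}(y)}{\alpha_u(x)\beta_u(y)},\qquad
D_u=\max_{u\preceq u'\preceq t}\frac{g_u(y)}{g_{u'}(y)}.
\]
Condition on $X=x$ and $v\preceq\Pi$. A leaf $t'$ can then appear in $\cS$ only if $v(t')\prec v$ or $v\preceq v(t')$. By \eqref{eq:intensity}, the leaves with $v(t')=u\prec v$ contribute at most $Rg_u(y)h_u(x,y)$ to the expectation of $W(y)$. A node $u\succeq v$ is reached with conditional probability $P(u\mid x)/P(v\mid x)$, so the leaves with $v\preceq v(t')$ together contribute at most
\[
R\sum_{t'\succeq v}\frac{P(t'\mid x)}{P(v\mid x)}g_{t'}(y)=Rg_v(y).
\]
Markov's inequality now gives
\begin{equation}\label{eq:chi}
\chi(x,y,t)\le\sum_{u\preceq t}\one\{D_u>D\}+\frac{2R}{\gamma K}\Big(1+\sum_{u\preceq t}h_u(x,y)\min\{D_u,D\}\Big).
\end{equation}

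To average this bound, note that for fixed signals $(x,y)$ the process $1/g_u(y)$ is a nonnegative supermartingale along the conversation. It does not change at Alice's nodes. At a node $u$ of Bob's, its expected next value is
\[
\sum_{u':\,\beta_{u'}(y)>0}\frac{\beta_{u'}(y)}{\beta_u(y)}\cdot\frac{\nu(\beta_{u'})}{\beta_{u'}(y)}\le\frac{\nu(\beta_u)}{\beta_u(y)},
\]
where $u'$ ranges over the children of $u$. By the maximal inequality for nonnegative supermartingales, given $(x,y)$ and that $u$ is reached, $D_u$ exceeds $r\ge1$ with probability at most $1/r$. So the conditional expectation of $\min\{D_u,D\}$ is at most $1+\ln D$. Moreover, a path has at most $T+1$ nodes, and
\[
\sum_u\alpha_u(x)\beta_u(y)h_u(x,y)=\sum_{t'\in\cA}\alpha_{t'}(x)\beta_{t'}(y)\le1.
\]
Substituting \eqref{eq:chi} into \eqref{eq:L} therefore yields
\[
\E L\le\frac{2R}\gamma\left(\frac{T+1}D+\frac{2R(2+\ln D)}{\gamma K}\right)=2\eta R.
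\]
With \eqref{eq:upperN} and \eqref{eq:lowerN}, we obtain $\sigma\le T/R+2pK+2\eta=5\eta$.
\end{proof}

\subsection{Someone Finishes First}\label{app:first}
For each $i$ and $t$ with $\lambda_i(\alpha_t)>0$, let $\tau_A(i,t)$ be the first node $u\preceq t$ such that
\[
\{x\in\cX_i:f_t(x)>Kf_u(x)\}\ \text{ has probability at most }\eta\text{ under }f_t\lambda_i.
\]
The leaf $t$ itself qualifies, so this node exists. Define $\tau_B(j,t)$ in the same way from $\lambda_j$ and the functions $\tilde g_u(y)=\beta_u(y)/\lambda_j(\beta_u)$ on $\cX_j$.

The function $f_u$ changes only when Alice speaks. So $\tau_A$ is either the root or a child of one of Alice's nodes. Likewise, $\tau_B$ is either the root or a child of one of Bob's nodes. The two can therefore coincide only at the root. Define the event
\[
F_A=\{\tau_A(I,\Pi)\text{ is the root, or }\tau_A(I,\Pi)\prec\tau_B(J,\Pi)\},
\]
and define $F_B$ symmetrically. One of these events always occurs. By symmetry, it remains to show that
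\begin{equation}\label{eq:goal}
\P_0(F_A,\ \text{Alice matches})\le11\eta.
\end{equation}

Call a pair $(i,t)$ \emph{regular} if $t$ is heavy for rank $i$ and
\[
\P_0(F_A,\ J<I\mid I=i,\Pi=t)\ge\eta.
\]
We cover the event in \eqref{eq:goal} by four events.

\emph{(a) $F_A$ occurs and $(I,\Pi)$ is not regular.} The transcript fails to be heavy with probability at most $2^T\cdot\eta2^{-T}=\eta$. Let $d^-(i,t)$ and $d^+(i,t)$ be the probabilities that $I=i$, $\Pi=t$ and $F_A$ occur together with $J<I$ and $J>I$, respectively.

Fix a leaf $t$ and a node $v\preceq t$. When $\Pi=t$ and $\tau_A(I,t)=v$, the event $F_A$ says that $J$ belongs to a set $\cJ$ that depends only on $(t,v)$. Apply Lemma \ref{lem:ranks} with
\[
\phi(i)=\pm\lambda_i(\alpha_t)\one\{\tau_A(i,t)=v\},\qquad\psi(j)=\lambda_j(\beta_t)\one\{j\in\cJ\},
\]
where the sign is that of $d^-(i,t)-d^+(i,t)$. Summing over $(t,v)$ and using \eqref{eq:M} gives $\sum_{i,t}|d^-(i,t)-d^+(i,t)|\le\eta$.

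The sum of $d^-(i,t)$ over pairs that are heavy but not regular is at most $\eta$. Since $d^-+d^+\le2d^-+|d^--d^+|$, these pairs contribute at most $3\eta$. Event (a) thus has probability at most $4\eta$.

\emph{(b) $f_\Pi(X)>Kf_{\tau_A(I,\Pi)}(X)$.} By the definition of $\tau_A$, this has probability at most $\eta$.

\emph{(c) $(I,\Pi)$ is regular, $\tau_A(I,\Pi)$ is the root, (b) fails, and Alice matches.} Here $f_\Pi(X)\le K$. If $(i,t)$ is regular, any single pair $(t,y)$ forms a separated list, because its territory has probability at least $\eta\geq\gamma/2$ under $g_t\nu_i$. By Lemma \ref{lem:rare}, the conditional probability of (c) given $(I,\Pi,Y)$ is at most $Kp=\eta$.

\emph{(d) $(I,\Pi)$ is regular, $\tau_A(I,\Pi)$ is not the root, (b) fails, and Alice matches.} Fix $i$. Let $\cA$ be the set of leaves $t$ such that $(i,t)$ is regular and $v(t):=\tau_A(i,t)$ is not the root. We check the hypothesis of Lemma \ref{lem:anticipate}.

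Fix $t\in\cA$, write $v=v(t)$, and condition on $I=i$ and $\Pi=t$. By regularity, with probability at least $\eta$ we have $J<i$ and $v\prec\tau_B(J,t)$. Given any such value $j$ of $J$, the signal $Y$ has distribution $\tilde g_t\lambda_j$. By the definition of $\tau_B$, it then satisfies $\tilde g_t(Y)>K\tilde g_v(Y)$ with probability more than $\eta$. So this inequality holds together with $J<i$ with probability at least $\eta^2=2\gamma$.

Let $\rho_u(j)=q(j\mid i)\lambda_j(\beta_u)/\nu_i(\beta_u)$ be the conditional distribution of $J$ at node $u$. For $y\in\cX_j$ with $\nu_i(y)\beta_t(y)>0$,
\[
\frac{g_t(y)}{g_v(y)}=\frac{\tilde g_t(y)}{\tilde g_v(y)}\cdot\frac{\rho_t(j)}{\rho_v(j)}.
\]
The ranks with $\rho_t(j)<\gamma\rho_v(j)$ have probability at most $\gamma$ under $\rho_t$. Removing them shows that $G_t$ has probability at least $\gamma$. Lemma \ref{lem:anticipate} applies for every $i$, so (d) has probability at most $5\eta$.

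The four bounds sum to $11\eta$. This proves \eqref{eq:goal} and Theorem \ref{thm:main}.\qed

\section{Other Proofs}\label{app:other}

\subsection{Proof of Corollary \ref{cor:cost}}
Apply Theorem \ref{thm:main} with $\theta=1-\delta$, adding an outcome of probability zero if $m$ is even. Let $c_1=\min\{1,c^{k/(k+1)}\}$ and $T=\lfloor c_1\eps^{-k/(k+1)}/\log(1/\eps)\rfloor$. For small $\eps$ we have $2\le T\le1/\eps$, and so $\eps\le c(T\log T)^{-1-1/k}$. Hence $C_m(\eps,\delta)>T$. Proposition \ref{prop:upper} supplies the polynomial upper bound.\qed

\subsection{Proof of Corollary \ref{cor:variance}}
Label the three outcomes $0$, $1/2$ and $1$. If a belief has first two moments $m_1$ and $m_2$, its probabilities are $1-3m_1+2m_2$, $4(m_1-m_2)$ and $2m_2-m_1$. Agreement within $\eps$ on the mean and variance gives agreement within $3\eps$ on $m_2$, and hence within $16\eps$ on each probability. Now apply Corollary \ref{cor:cost}.\qed

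\subsection{Proof of Proposition \ref{prop:upper}}
Partition the simplex by a grid into convex cells of Euclidean diameter at most $\eps/4$. Naming a cell takes $O(m\log(m/\eps))$ bits. Let the agents take turns naming the cell that contains their posterior, and let $r_s$ be the posterior given only the first $s$ messages. Then $r_s$ lies in the $s$-th named cell. So after message $s$, the agents' posteriors are within $\eps/2+\|r_{s+1}-r_s\|_2$ of each other.

Since $(r_s)$ is a martingale in the simplex, $\sum_s\E\|r_{s+1}-r_s\|_2^2\le1$. For some $s\le\lceil4/(\delta\eps^2)\rceil$ we therefore have $\P(\|r_{s+1}-r_s\|_2>\eps/2)\le\delta$. Stop after that message.\qed

\subsection{Proof of Proposition \ref{prop:benchmark}}
Let $\lambda,\nu$ be the distributions of $X,Y$, let $A_u\times B_u$ be the rectangle of node $u$, and set $K=\sqrt{T/p}$. Ignore leaves of probability zero. Each $y$ belongs to $B_t$ for at most $K$ leaves with $\lambda(A_t)\ge1/K$. So the probability of ending at such a leaf with Alice accepting is at most $Kp$. The same holds for Bob and the leaves with $\nu(B_t)\ge1/K$.

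For any other leaf $t$, let $v(t)$ be the first node $v\preceq t$ at which $\lambda(A_t)\ge\lambda(A_v)/K$ or $\nu(B_t)\ge\nu(B_v)/K$. Exactly one of these holds at $v(t)$, since each message changes only one side of the rectangle. Let $\cA$ be the set of leaves for which the first holds, and let $\sigma=\P(\Pi\in\cA,X\in U_\Pi)$. For $t\in\cA$ put $c_t=K\nu(B_t)/\nu(B_{v(t)})<1$, and for each leaf $\omega$ define
\[
S_\omega(x)=\sum_{t\in\cA:\,v(t)\preceq\omega}c_t\one\{x\in A_t\cap U_t\},\qquad
W_\omega=\sum_{t\in\cA:\,v(t)\preceq\omega}c_t.
\]
Then $\E S_\Pi(X)=K\sigma$ and $\E W_\Pi=K\sum_{t\in\cA}\lambda(A_{v(t)})\nu(B_t)\le K^2$.

Distinct leaves whose sets $A_t$ contain a common signal have disjoint sets $B_t$. Using $e^c\le1+2c$ for $c\in[0,1]$ and expanding the product, $p$-rarity gives $\E\exp(S_\omega(X))\le\exp(2pW_\omega)$ for each fixed $\omega$. Hence $\E\exp(S_\Pi(X)-2pW_\Pi)\le2^T$. By Jensen's inequality, $K\sigma\le T+2pK^2$, so $\sigma\le3\sqrt{pT}$. The remaining leaves are treated symmetrically, and the total is at most $2Kp+6\sqrt{pT}=8\sqrt{pT}$.\qed

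\end{document}
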